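\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\suc}{\mathrm{suc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Strong XOR Lemma\\ for Communication with Bounded Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Yu's strong XOR lemma for bounded-round randomized communication, in both its
worst-case form and its distributional form with separate budgets for the two players. In particular, if
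computing $f$ with probability $2/3$ in $r$ rounds takes $C$ bits, then computing the XOR of $n$ copies of
$f$ with probability $1/2+2^{-n}$ in $r$ rounds takes $n\cdot(r^{-O(1)}\cdot C-1)$ bits.

The proof replaces the two players' strategies by unit vectors in a dual pair of mixed $\ell_p$ norms. The
best correlation achievable by such vectors is submultiplicative, by one application of the Cauchy--Schwarz
inequality, and the vectors can be turned back into a protocol by a simple sampling procedure. No
information theory is needed, and no protocol is ever conditioned on an event.
\end{abstract}

\section{Introduction}

An XOR lemma says that if a Boolean function $f$ is hard to compute, then the parity $f^{\oplus n}$ of its
values on $n$ separate inputs is much harder. The obvious algorithm solves the copies one by one. This
multiplies the cost by $n$ and raises the advantage over random guessing to the $n$-th power. An XOR lemma
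is called \emph{strong} if it shows that both effects are essentially unavoidable.

Yu~\cite{Yu22} proved a strong XOR lemma for two-player communication with a bounded number of rounds. Here
$f:\cX\times\cY\to\{0,1\}$, Alice holds $x_1,\ldots,x_n$, Bob holds $y_1,\ldots,y_n$, and they have $r$
alternating messages in which to compute $f^{\oplus n}(x,y)=\bigoplus_{i} f(x_i,y_i)$. His proof, like the
later one by Iyer and Rao~\cite{IR24}, is long and delicate. In this paper, we give a proof that takes about
three pages (Sections~\ref{sec_notation}--\ref{sec_compression}).

Write $\bR^{(r)}_p(f)$ for the least total communication of an $r$-round randomized protocol that computes
$f$ with probability at least $p$ on every input.

\begin{theorem}\label{thm_worst}
For all $f:\cX\times\cY\to\{0,1\}$, $r\geq 2$ and $n\geq 1$,
\[
  \bR^{(r)}_{1/2+2^{-n}}(f^{\oplus n})\geq n\cdot\left(r^{-O(1)}\cdot\bR^{(r)}_{2/3}(f)-1\right).
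\]
\end{theorem}

This is Theorem~1 of~\cite{Yu22}, with $r^{-O(1)}$ in place of $r^{-O(r)}$. As in that paper, it follows
from a distributional statement. Let $\suc_\mu(f;C_A,C_B,r)$ be the best success probability, on an input
drawn from $\mu$, of an $r$-round protocol in which each message of Alice has at most $C_A$ bits and each
message of Bob has at most $C_B$ bits.

\begin{theorem}\label{thm_main}
Let $r\geq 2$, $\alpha\in(0,r^{-50}]$ and $C_A,C_B\geq 100r+4\log(1/\alpha)$. Let $f$ and $\mu$ satisfy
\[
  \suc_\mu(f;C_A,C_B,r)\leq \frac12+\frac\alpha2 .
\]
Then for every $n\geq1$, an $r$-round protocol in which Alice sends at most $nC_A/16$ bits in total and Bob
sends at most $nC_B/16$ bits in total computes $f^{\oplus n}$ under $\mu^n$ with probability at most
$\frac12+\frac12\alpha^{n/8}$.
\end{theorem}

Theorem~2 of~\cite{Yu22} assumes $\alpha<r^{-cr}$ and $C_A,C_B\geq 2c\log(r/\alpha)$ for a large constant
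$c$. It allows $2^{-8}nC_A/r$ and $2^{-8}nC_B/r$ bits per message, and bounds the success probability by
$\frac12+\frac12\alpha^{2^{-12}n}$. For $c\geq50$ its assumptions give $\log(1/\alpha)\geq 50r$ and
$C_A,C_B\geq100\log(1/\alpha)$, so they imply ours. Its protocols are within our budgets, and its bound is
weaker than ours. Hence Theorem~\ref{thm_main} contains it.\footnote{The case $r=1$ is degenerate, because
the output must be determined by the transcript. (One-way communication is $r=2$.) With one round, the best
advantage is $\E_X\left|\E[(-1)^{f(X,Y)}\mid X]\right|$. It is attained with one bit, and for $f^{\oplus n}$
it is raised to exactly the $n$-th power. Also, $\bR^{(1)}_{2/3}(f)\leq1$ unless $f$ depends on $y$, in
which case no one-round protocol computes $f^{\oplus n}$ with probability above $1/2$ on every input. So
both theorems of~\cite{Yu22} are immediate for $r=1$.}

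\subsection{Related work}

The closest works are~\cite{Yu22} and~\cite{IR24}. Both study distributions that are only approximately
protocols, and both must repeatedly discard bad parts of these distributions while preserving a rectangle
property. Yu controls this process with a potential built from three costs and the advantage. Iyer and Rao
use a single measure, the marginal information, and argue in three steps: a good protocol has small measure,
the measure splits over the copies, and small measure yields a good protocol. We keep their three steps and
change the measure. Our way of splitting the copies is Yu's, which in turn comes from Barak, Braverman, Chen
and Rao~\cite{BBCR13}. The results of~\cite{IR24} have a better dependence on $r$ than
Theorem~\ref{thm_worst} (for advantage $e^{-\kappa n}$ with a small constant $\kappa$), and they also cover
unbounded rounds. We do not reprove those results.

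Our measure is a relative of the norm $\gamma_2^*$. Lee, Shraibman and \v{S}palek~\cite{LSS08} used the
multiplicativity of $\gamma_2^*$ to strengthen Shaltiel's XOR lemma for discrepancy~\cite{Sha03}; see
also~\cite{CSUU08}. Norms of this kind based on $\ell_p$-sums go back to Kwapie\'n~\cite{Kwa72}. Amr and
Villanueva~\cite{AV20} described the value of a game with two-way communication by a tensor norm on
alternating $\ell_1$ and $\ell_\infty$ spaces, and our spaces move those exponents slightly inward. The plan
of rounding a multiplicative relaxation is familiar from the work of Dinur and Steurer~\cite{DS14} on
parallel repetition.

Our rounding is a variant of the sampling protocol of Braverman and Rao~\cite{BR11}. It uses shared
exponential variables as in the Poisson matching lemma of Li and Anantharam~\cite{LA21}, and their
max-stability as in Andoni's algorithm for frequency moments~\cite{And17}. The communication needed to
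estimate inner products in normed spaces was studied by Andoni, B{\l}asiok and Filtser~\cite{ABF23}.

XOR lemmas for information complexity, in the different regime of small error, were proved by Sawettamalya
and Yu~\cite{SY25} and by Sherstov~\cite{She26}. The latter also uses vectors in place of output bits.

\section{Technical Overview}

\subsection{Charging for communication}

Instead of limiting the length of the messages, we charge for them. In each round the speaker draws a
message $s$ from a distribution $P$, the listener predicts it by a distribution $Q$, and the final payoff
($+1$ if correct, $-1$ if not) is multiplied by $(Q(s)/P(s))^\lambda$ for a small $\lambda>0$. Thus $s$ has
weight $P(s)^{1-\lambda}Q(s)^\lambda$, and an unpredictable message of $T$ bits costs a factor of
$2^{-\lambda T}$. Like Yu's $\chi^2$-cost, this is an exponential form of the information cost.

The vector $P^{1-\lambda}$ is a unit vector in $\ell_{1/(1-\lambda)}$, and $Q^\lambda$ is a unit vector in
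the dual space $\ell_{1/\lambda}$. Over several rounds, the strategies of the two players become unit
vectors in two mixed norms that are dual to each other, and the expected payoff is their inner product
times $(-1)^f$. We call the best expected payoff $\gamma$.

\subsection{Decomposition}

Consider a strategy for two copies, with inputs $(x,y)$ and $(x',y')$. Once $x$, $y'$ and the transcript are
fixed, the two copies are independent and their advantages multiply. The difficulty in~\cite{Yu22} is that
this holds only pointwise. Both advantages may be concentrated on the same rare event, and then their
averages do not multiply.

For $\gamma$ this causes no trouble. We let Alice's first message also carry $y'$ when the players solve the
first copy, and $x$ when they solve the second. We are free to choose how these extra values are sampled and
predicted. Taking the marginals and conditionals of one distribution $\rho(x,y')$, proportional to the
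contribution of $(x,y')$ to the payoff, gives submultiplicativity with no loss at all.

\subsection{Converting vectors to a protocol}

A message that costs the listener much more than $C$ bits to predict has weight below $2^{-\lambda C}$. So if
$\lambda=\log(1/\alpha)/C$, the players can afford to get such messages wrong, and a $C$-bit hash suffices
for the others. The listener does not know $P(s)$, but shared exponential variables give him an unbiased
estimate of $(Q(s)/P(s))^\lambda$. At the end, each player converts the product of his or her estimates into
one random bit.

\section{Notations and Definitions}\label{sec_notation}

\subsection{Protocols}

Logarithms are in base $2$, and input sets are finite. The model is that of~\cite{Yu22}. The players have
public and private coins. Alice speaks in the odd rounds and Bob in the even rounds. Each message belongs to
a prefix-free set determined by the public coins and the earlier messages, and the output is determined by
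the public coins and the transcript. A protocol that succeeds with probability $1/2+\sigma/2$ has
\emph{advantage} $\sigma$.

For a Boolean function $f$ and an input distribution $\mu$, define the matrix
\[
  M_{f,\mu}(x,y):=\mu(x,y)\cdot(-1)^{f(x,y)}.
\]
The advantage of a protocol under $\mu$ is $\sum_{x,y}M_{f,\mu}(x,y)\cdot\E[(-1)^{\text{output on }(x,y)}]$.
Note that $M_{f^{\oplus n},\mu^n}$ is the tensor power $M_{f,\mu}^{\otimes n}$.

\subsection{Mixed norms}

Fix $r\geq2$ and $\lambda_A,\lambda_B\in(0,1/4]$, and let $k:=r-1$. For $j=1,\ldots,k$, define conjugate
exponents $p_j,q_j$ by
\[
  \left(\frac1{p_j},\frac1{q_j}\right):=
  \begin{cases}
    (1-\lambda_A,\ \lambda_A)&\text{if $j$ is odd,}\\
    (\lambda_B,\ 1-\lambda_B)&\text{if $j$ is even.}
  \end{cases}
\]
Let $S_1,\ldots,S_k$ be nonempty finite sets. A real vector $a$ indexed by $S_j\times\cdots\times S_k$
consists of \emph{blocks} $a[s]$ for $s\in S_j$, each indexed by $S_{j+1}\times\cdots\times S_k$. Define
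Alice's norm and Bob's norm recursively by
\[
  \|a\|_A:=\Big(\sum_{s\in S_j}\|a[s]\|_A^{p_j}\Big)^{1/p_j},
  \qquad
  \|b\|_B:=\Big(\sum_{s\in S_j}\|b[s]\|_B^{q_j}\Big)^{1/q_j}.
\]
For $j=k$ the blocks are numbers, and both of their norms are the absolute value. A \emph{unit vector} of a
player is a vector of norm $1$ in that player's norm.

Applying H\"older's inequality and its equality case one layer at a time shows that the two norms are dual.

\begin{proposition}\label{prop_dual}
We have $|\ip ab|\leq\|a\|_A\|b\|_B$. For every $b$ there is an $a$ with $\|a\|_A=1$ and $\ip ab=\|b\|_B$,
and the same holds with the players exchanged.
\end{proposition}

Given finitely many vectors $a_t$ $(t\in T)$ indexed by $S_1\times\cdots\times S_k$, their \emph{stack}
$(a_t)_{t}$ is the vector indexed by $(T\times S_1)\times S_2\times\cdots\times S_k$. That is, $t$ becomes
part of the first message. Directly from the definitions,
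\begin{equation}\label{eqn_stack}
  \|(a_t)_t\|_A^{p_1}=\sum_t\|a_t\|_A^{p_1},\qquad
  \|(b_t)_t\|_B^{q_1}=\sum_t\|b_t\|_B^{q_1},\qquad
  \ip{(a_t)_t}{(b_t)_t}=\sum_t\ip{a_t}{b_t}.
\end{equation}

\section{Main Setup}\label{sec_setup}

We first reduce the worst-case theorem to the distributional one, as in~\cite{Yu22}.

\begin{proof}[Proof of Theorem~\ref{thm_worst}]
Suppose an $r$-round protocol with $T$ bits computes $f^{\oplus n}$ with advantage $2^{1-n}$ on every input.
Let $\alpha=r^{-50}$ and $C=16T/n+100r+4\log(1/\alpha)$. Since $2^{1-n}>\alpha^{n/8}$,
Theorem~\ref{thm_main} shows that $\suc_\mu(f;C,C,r)>1/2+\alpha/2$ for every $\mu$. By the minimax theorem,
some $r$-round protocol with at most $C$ bits per message has advantage at least $\alpha$ for $f$ on every
input. The majority of $O(\alpha^{-2})$ parallel runs is correct with probability $2/3$. Hence
$\bR^{(r)}_{2/3}(f)\leq O(\alpha^{-2}rC)\leq r^{O(1)}\cdot(T/n+1)$, which is the claim.
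\end{proof}

From now on, fix $r,\alpha,C_A,C_B,f,\mu$ as in Theorem~\ref{thm_main}, and use the norms with
\begin{equation}\label{eqn_lambda}
  \lambda_A:=\frac{\log(1/\alpha)}{C_A},\qquad \lambda_B:=\frac{\log(1/\alpha)}{C_B}.
\end{equation}
By assumption, both are at most $1/4$ and at most $\log(1/\alpha)/(100r)$.

\begin{definition}\label{def_gamma}
For a real matrix $M$, let
\[
  \gamma(M):=\sup\ \sum_{x,y}M(x,y)\cdot\ip{a_x}{b_y},
\]
where the supremum is over all finite sets $S_1,\ldots,S_k$ and all vectors $a_x,b_y$ indexed by
$S_1\times\cdots\times S_k$ with $\|a_x\|_A\leq1$ and $\|b_y\|_B\leq1$.
\end{definition}

The sum is linear in each vector, so restricting to unit vectors does not change the supremum. The first
lemma says that a short protocol with large advantage makes $\gamma$ large.

\begin{lemma}\label{lem_protocol}
Suppose an $r$-round protocol computes a function $g$ with advantage $\sigma$ under a distribution $\nu$,
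with Alice sending at most $T_A$ bits in total and Bob at most $T_B$. Then
$\sigma\leq 2^{\lambda_AT_A+\lambda_BT_B}\cdot\gamma(M_{g,\nu})$.
\end{lemma}

\begin{proof}
By fixing the coins, we may assume that the protocol is deterministic. Let $S_j$ be the set of messages that
can occur in round $j$. Say that $m\in S_1\times\cdots\times S_k$ is \emph{consistent} with $x$ if it is the
list of the first $k$ messages on $(x,y)$ for some $y$, and define consistency with $y$ symmetrically. By the
rectangle property, the only $m$ consistent with both $x$ and $y$ is the one that occurs on $(x,y)$.

Let $a_x$ and $b_y$ be the indicator vectors of the lists consistent with $x$ and with $y$, with one change.
The player who speaks in round $r$ can determine the output from $m$ and his or her input, and multiplies
entry $m$ by $(-1)^{\text{output}}$. Then $\sum_{x,y}M_{g,\nu}(x,y)\ip{a_x}{b_y}$ is the advantage of the
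protocol.

In an odd round, the message is determined by $x$ and the earlier messages. So each sum at an odd layer in
the definition of $\|a_x\|_A$ has at most one nonzero term, and the exponent of that layer is irrelevant.
Therefore $\|a_x\|_A$ is the ordinary $\ell_{1/\lambda_B}$ norm of $a_x$. The lists consistent with $x$ are
determined by the concatenations of Bob's messages, which form a prefix-free set of strings of length at
most $T_B$. Thus $a_x$ has at most $2^{T_B}$ nonzero entries, and $\|a_x\|_A\leq2^{\lambda_BT_B}$.
Symmetrically, $\|b_y\|_B\leq2^{\lambda_AT_A}$. Rescaling the vectors proves the lemma.
\end{proof}

The next two lemmas are proved in Sections~\ref{sec_decompose} and~\ref{sec_compression}. Only the second
uses the hardness of $f$.

\begin{lemma}\label{lem_product}
For all real matrices $M$ and $M'$, we have $\gamma(M\otimes M')\leq\gamma(M)\cdot\gamma(M')$.
\end{lemma}

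\begin{lemma}\label{lem_compression}
Under the assumptions of Theorem~\ref{thm_main}, we have $\gamma(M_{f,\mu})\leq\alpha^{1/4}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $\sigma$ be the advantage of a protocol for $f^{\oplus n}$ within the stated budgets. By the three lemmas
and~\eqref{eqn_lambda},
\[
  \sigma\leq2^{(\lambda_AC_A+\lambda_BC_B)n/16}\cdot\gamma(M_{f,\mu}^{\otimes n})
  \leq\alpha^{-n/8}\cdot\gamma(M_{f,\mu})^n\leq\alpha^{n/8}.\qedhere
\]
\end{proof}

\section{Decomposition: Proof of Lemma~\ref{lem_product}}\label{sec_decompose}

Index $M$ by $(x,y)$ and $M'$ by $(x',y')$, and write $p=p_1$ and $q=q_1$. Fix unit vectors $a_{x,x'}$ of
Alice and $b_{y,y'}$ of Bob. For each pair $w=(x,y')$, let
\[
  \bar a_w:=\sum_{x'}M'(x',y')\,a_{x,x'},\qquad \bar b_w:=\sum_{y}M(x,y)\,b_{y,y'}.
\]
By Proposition~\ref{prop_dual},
\[
  \sum_{x,x',y,y'}M(x,y)M'(x',y')\ip{a_{x,x'}}{b_{y,y'}}
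  =\sum_w\ip{\bar a_w}{\bar b_w}
  \leq\sum_w\|\bar a_w\|_A\|\bar b_w\|_B=:Z.
\]
It suffices to show that $Z\leq\gamma(M)\gamma(M')$, and we may assume $Z>0$. Define a distribution on pairs
$w=(x,y')$ by
\[
  \rho(w):=\|\bar a_w\|_A\|\bar b_w\|_B/Z .
\]
We write $\rho(x)$, $\rho(y')$, $\rho(y'\mid x)$ and $\rho(x\mid y')$ for its marginals and conditionals,
choosing an arbitrary distribution when the condition has probability zero. By Proposition~\ref{prop_dual},
there are unit vectors $a^*_w$ of Alice and $b^*_w$ of Bob with $\ip{a^*_w}{\bar b_w}=\|\bar b_w\|_B$ and
$\ip{\bar a_w}{b^*_w}=\|\bar a_w\|_A$.

\paragraph{Vectors for $M$.}
On inputs $x$ and $y$, give Alice and Bob the stacks
\[
  \left(\rho(y'\mid x)^{1/p}\,a^*_{x,y'}\right)_{y'}
  \qquad\text{and}\qquad
  \left(\rho(y')^{1/q}\,b_{y,y'}\right)_{y'}.
\]
By~\eqref{eqn_stack} these are unit vectors. Inserting them in Definition~\ref{def_gamma} and summing over
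$y$ first, we get
\[
  \gamma(M)\geq\sum_w u_w\ip{a^*_w}{\bar b_w}=\sum_wu_w\|\bar b_w\|_B,
  \qquad\text{where } u_w:=\rho(y'\mid x)^{1/p}\rho(y')^{1/q}.
\]

\paragraph{Vectors for $M'$.}
On inputs $x'$ and $y'$, give Alice and Bob the stacks
\[
  \left(\rho(x)^{1/p}\,a_{x,x'}\right)_{x}
  \qquad\text{and}\qquad
  \left(\rho(x\mid y')^{1/q}\,b^*_{x,y'}\right)_{x}.
\]
These are also unit vectors. Summing over $x'$ first, we get
\[
  \gamma(M')\geq\sum_w v_w\ip{\bar a_w}{b^*_w}=\sum_wv_w\|\bar a_w\|_A,
  \qquad\text{where } v_w:=\rho(x)^{1/p}\rho(x\mid y')^{1/q}.
\]

\paragraph{Putting together.}
We have $u_wv_w=\rho(w)^{1/p}\rho(w)^{1/q}=\rho(w)$. By the Cauchy--Schwarz inequality,
\[
  \gamma(M)\gamma(M')
  \geq\Big(\sum_w\sqrt{u_wv_w\|\bar a_w\|_A\|\bar b_w\|_B}\Big)^2
  =\Big(\sum_w\rho(w)\sqrt Z\Big)^2=Z.
\]
This proves Lemma~\ref{lem_product}.\qed

\section{Compression: Proof of Lemma~\ref{lem_compression}}\label{sec_compression}

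We use a standard fact about independent exponential variables $\xi$ and $\xi_s$ $(s\in S)$ of mean $1$. If
nonnegative weights $c_s$ have sum $c>0$, then $\max_s c_s/\xi_s$ is distributed as $c/\xi$. The maximizer is
independent of the maximum, and it equals $s$ with probability $c_s/c$. Also, $\E[\xi^{-t}]=\Gamma(1-t)$ for
$t<1$.

The following lemma handles one round.

\begin{lemma}\label{lem_sample}
Let $\lambda\in(0,1/4]$ and let $N\geq1$ be an integer. Suppose a speaker knows a distribution $P$ and a
listener knows a distribution $Q$, both on a finite set $S$. There is a public-coin protocol in which the
speaker chooses $m\in S$ and sends one of $N$ messages, and the listener computes $m'\in S$ and a weight
$W\geq0$, such that
\begin{enumerate}[(i)]
  \item $\E[W]\leq1$ and $\E[W^2]\leq16^\lambda$;
  \item for every $G:S\times S\to[-1,1]$,
  \[
    \Big|\E[W\cdot G(m,m')]-\sum_{s\in S}P(s)^{1-\lambda}Q(s)^\lambda\, G(s,s)\Big|\leq2N^{-\lambda}.
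  \]
\end{enumerate}
\end{lemma}

\begin{proof}
The public coins supply the variables $\xi_s$ and an independent, uniformly random function
$h:S\to\{1,\ldots,N\}$. Let
\[
  W_s:=\frac{(Q(s)/\xi_s)^\lambda}{\Gamma(1-\lambda)},
\]
and for $R\subseteq S$ let $W_R:=\max_{s\in R}W_s$, with $W_\varnothing:=0$. By the fact above,
$\E[W_R]=Q(R)^\lambda$ for every fixed $R$.

The speaker chooses the $m$ that maximizes $P(m)/\xi_m$ and sends $h(m)$. The listener chooses an $m'$ that
maximizes $W_{m'}$ subject to $h(m')=h(m)$, and sets $W:=W_{m'}$.

For (i), we have $W\leq W_S$ and $\E[W_S]=1$. Since $\Gamma\geq1$ on $(0,1]$ and $\Gamma\leq1$ on $[1,2]$,
\[
  \E[W_S^2]=\frac{\Gamma(1-2\lambda)}{\Gamma(1-\lambda)^2}
  \leq\frac{\Gamma(2-2\lambda)}{1-2\lambda}\leq\frac1{1-2\lambda}\leq16^\lambda.
\]
The last step holds because the convex function $16^{-\lambda}$ agrees with $1-2\lambda$ at $\lambda=0$ and
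at $\lambda=1/4$.

For (ii), write $Q(m)/\xi_m=(Q(m)/P(m))\cdot(P(m)/\xi_m)$. The index $m$ has distribution $P$, and
$P(m)/\xi_m$ is independent of $m$ and distributed as $1/\xi$. Hence
\begin{equation}\label{eqn_ideal}
  \E[W_m\cdot G(m,m)]=\sum_{s}P(s)^{1-\lambda}Q(s)^\lambda\, G(s,s).
\end{equation}
It remains to pay for the event $m'\neq m$. Let $R$ consist of all $s\neq m$ with $h(s)=h(m)$, together with
$m$ itself with probability $1/N$, decided by a fresh coin. Conditioned on any values of $(\xi_s)_s$, the set
$R$ contains each element of $S$ independently with probability $1/N$. So $R$ is independent of $(\xi_s)_s$,
and by Jensen's inequality,
\[
  \E[W_R]=\E[Q(R)^\lambda]\leq N^{-\lambda}.
\]
If $m'\neq m$, then $m'\in R$ and $W_m\leq W\leq W_R$. Thus in all cases
$|W\cdot G(m,m')-W_m\cdot G(m,m)|\leq2W_R$. Together with~\eqref{eqn_ideal}, this proves (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_compression}]
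Fix unit vectors $a_x$ of Alice and $b_y$ of Bob. We build a protocol $\tau$ for $f$ whose expected output
sign on $(x,y)$ is nearly proportional to $\ip{a_x}{b_y}$. Let $(\lambda_j,C_j)$ be $(\lambda_A,C_A)$ for odd
$j$ and $(\lambda_B,C_B)$ for even $j$, and let $N_j:=2^{\lfloor C_j\rfloor-1}$ and $K:=\alpha^{-1/3}$. For a
block $z$ held by a player, let $\widehat z$ be $z$ divided by its norm, or an arbitrary fixed unit vector if
$z=0$.

\paragraph{Protocol $\tau$.}
\begin{enumerate}
  \item Alice sets $a:=a_x$ and Bob sets $b:=b_y$.
  \item For $j=1,\ldots,k$, the players hold unit vectors $a,b$ indexed by $S_j\times\cdots\times S_k$, so
  $s\mapsto\|a[s]\|_A^{p_j}$ and $s\mapsto\|b[s]\|_B^{q_j}$ are distributions on $S_j$. Let $P$ be the one
  known to the speaker of round $j$, and $Q$ the other. The players run Lemma~\ref{lem_sample} with
  $\lambda_j$, $N_j$ and fresh coins. The speaker's vector is replaced by its normalized block at $m$, and
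  the listener's vector by its normalized block at $m'$. The listener records the weight as $W_j$.
  \item Now $a,b\in\{-1,1\}$. Alice computes $U:=a\prod_{j\text{ even}}W_j$ and Bob computes
  $V:=b\prod_{j\text{ odd}}W_j$. Let $\tilde U:=U$ if $|U|\leq K$ and $\tilde U:=0$ otherwise, and define
  $\tilde V$ likewise. They privately draw signs with means $\tilde U/K$ and $\tilde V/K$.
  \item The speaker of round $k$ appends his or her sign to message $k$. In round $r=k+1$, the other player
  announces $0$ if the two signs agree and $1$ otherwise. This bit is the output.
\end{enumerate}
The speaker of round $k$ needs nothing from the listener to carry out step~3, so $\tau$ has $r$ rounds.
Alice's messages have at most $C_A$ bits and Bob's have at most $C_B$ bits. By assumption, the advantage of
$\tau$ under $\mu$ is at most $\alpha$.

\paragraph{The mean of $UV$.}
Fix $(x,y)$. Let $Z_j$ be $W_1\cdots W_j$ times the inner product of the two current vectors after round $j$.
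Thus $Z_0=\ip{a_x}{b_y}$ and $Z_k=UV$. Condition on everything before round $j$, and let $a,b$ be the current
vectors. The function $G(s,s'):=\ip{\widehat{a[s]}}{\widehat{b[s']}}$ (with $s$ and $s'$ exchanged if Bob is
the speaker) takes values in $[-1,1]$ by Proposition~\ref{prop_dual}. By the choice of the exponents,
\[
  \ip ab=\sum_s\|a[s]\|_A\|b[s]\|_B\,G(s,s)=\sum_sP(s)^{1-\lambda_j}Q(s)^{\lambda_j}\,G(s,s).
\]
So by Lemma~\ref{lem_sample}(ii), the conditional mean of $Z_j$ differs from $Z_{j-1}$ by at most
$2N_j^{-\lambda_j}W_1\cdots W_{j-1}$. We have $2N_j^{-\lambda_j}\leq2\cdot4^{\lambda_j}\alpha\leq3\alpha$
by~\eqref{eqn_lambda}, and $\E[W_1\cdots W_{j-1}]\leq1$ by Lemma~\ref{lem_sample}(i). Summing over $j$,
\begin{equation}\label{eqn_mean}
  \left|\E[UV]-\ip{a_x}{b_y}\right|\leq3r\alpha.
\end{equation}

\paragraph{The truncation error.}
Lemma~\ref{lem_sample}(i) holds in each round conditioned on the earlier rounds. Hence $\E[U^2|V|]$ and
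$\E[|U|V^2]$ are both at most $\prod_j16^{\lambda_j}$, which is at most $\alpha^{-1/25}$ because
$\lambda_j\leq\log(1/\alpha)/(100r)$. Since $\tilde U\tilde V=UV$ unless $|U|>K$ or $|V|>K$,
\begin{equation}\label{eqn_trunc}
  \E|UV-\tilde U\tilde V|\leq\E\left[|UV|\cdot\frac{|U|+|V|}K\right]\leq2\alpha^{1/3-1/25}.
\end{equation}

\paragraph{Overall advantage.}
On input $(x,y)$, the mean of $(-1)^{\text{output}}$ is $\E[\tilde U\tilde V]/K^2$. By~\eqref{eqn_mean}
and~\eqref{eqn_trunc}, $\ip{a_x}{b_y}$ is within $3r\alpha+2\alpha^{1/3-1/25}$ of $K^2$ times this mean. The
absolute values of the entries of $M_{f,\mu}$ sum to $1$, and $\tau$ has advantage at most $\alpha$.
Therefore,
\[
  \sum_{x,y}M_{f,\mu}(x,y)\ip{a_x}{b_y}
  \leq K^2\alpha+3r\alpha+2\alpha^{1/3-1/25}
  =\alpha^{1/4}\left(\alpha^{1/12}+3r\alpha^{3/4}+2\alpha^{13/300}\right).
\]
Since $\alpha\leq r^{-50}\leq2^{-50}$, the three terms in parentheses are at most $1/16$, $1/16$ and $1/2$.
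Hence $\gamma(M_{f,\mu})\leq\alpha^{1/4}$.
\end{proof}

\begin{thebibliography}{CSUU08}

\bibitem[ABF23]{ABF23}
Alexandr Andoni, Jaros{\l}aw B{\l}asiok, and Arnold Filtser.
\newblock Communication complexity of inner product in symmetric normed spaces.
\newblock In {\em ITCS}, 2023. arXiv:2211.13473.

\bibitem[And17]{And17}
Alexandr Andoni.
\newblock High frequency moments via max-stability.
\newblock In {\em ICASSP}, 2017.

\bibitem[AV20]{AV20}
Abderram\'an Amr and Ignacio Villanueva.
\newblock Quantum one way vs.\ classical two way communication in {XOR} games.
\newblock arXiv:2003.09747, 2020.

\bibitem[BBCR13]{BBCR13}
Boaz Barak, Mark Braverman, Xi~Chen, and Anup Rao.
\newblock How to compress interactive communication.
\newblock {\em SIAM J. Comput.}, 42(3):1327--1363, 2013.

\bibitem[BR11]{BR11}
Mark Braverman and Anup Rao.
\newblock Information equals amortized communication.
\newblock In {\em FOCS}, pages 748--757, 2011.

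\bibitem[CSUU08]{CSUU08}
Richard Cleve, William Slofstra, Falk Unger, and Sarvagya Upadhyay.
\newblock Perfect parallel repetition theorem for quantum {XOR} proof systems.
\newblock {\em Comput. Complex.}, 17(2):282--299, 2008.

\bibitem[DS14]{DS14}
Irit Dinur and David Steurer.
\newblock Analytical approach to parallel repetition.
\newblock In {\em STOC}, 2014.

\bibitem[IR24]{IR24}
Siddharth Iyer and Anup Rao.
\newblock {XOR} lemmas for communication via marginal information.
\newblock In {\em STOC}, 2024. arXiv:2312.03076.

\bibitem[Kwa72]{Kwa72}
Stanis{\l}aw Kwapie\'n.
\newblock On operators factorizable through $L_p$ space.
\newblock {\em M\'em. Soc. Math. France}, 31--32:215--225, 1972.

\bibitem[LA21]{LA21}
Cheuk~Ting Li and Venkat Anantharam.
\newblock A unified framework for one-shot achievability via the {P}oisson matching lemma.
\newblock {\em IEEE Trans. Inf. Theory}, 67(5):2624--2651, 2021.

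\bibitem[LS\v{S}08]{LSS08}
Troy Lee, Adi Shraibman, and Robert \v{S}palek.
\newblock A direct product theorem for discrepancy.
\newblock In {\em CCC}, 2008.

\bibitem[Sha03]{Sha03}
Ronen Shaltiel.
\newblock Towards proving strong direct product theorems.
\newblock {\em Comput. Complex.}, 12(1-2):1--22, 2003.

\bibitem[She26]{She26}
Alexander~A. Sherstov.
\newblock Optimal {XOR} lemmas for information complexity.
\newblock arXiv:2611.30432, 2026.

\bibitem[SY25]{SY25}
Pachara Sawettamalya and Huacheng Yu.
\newblock Strong {XOR} lemma for information complexity.
\newblock In {\em STOC}, pages 1626--1637, 2025.

\bibitem[Yu22]{Yu22}
Huacheng Yu.
\newblock Strong {XOR} lemma for communication with bounded rounds.
\newblock In {\em FOCS}, pages 1186--1192, 2022. Full version: arXiv:2208.11152.

\end{thebibliography}

\end{document}
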